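\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\vol}{vol}

\title[Cosmetic surgeries on cable knots]{Cable knots have no purely cosmetic surgeries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tao proved that distinct Dehn surgeries on a non-trivial cable knot never yield the same oriented manifold. We give a short proof of this theorem. After the reduction of Ni and Wu to opposite slopes, the two surgeries are told apart by one invariant, made of the simplicial volume and the Euler characteristics of the base orbifolds of the Seifert fibered pieces.
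\end{abstract}

\maketitle

\section{Introduction}

Write $S^3_r(J)$ for the result of Dehn surgery on a knot $J\subset S^3$ with slope $r\in\mathbb{Q}\cup\{\infty\}$, and write $\cong$ for orientation-preserving homeomorphism. Distinct slopes $r$ and $s$ are \emph{purely cosmetic} for $J$ when $S^3_r(J)\cong S^3_s(J)$. The unknot has many such pairs, and Gordon predicted that it is alone in this.

\begin{conj}[\cite{Gor90}]\label{conj}
No non-trivial knot in $S^3$ has a pair of purely cosmetic slopes.
\end{conj}

Gordon and Luecke \cite{GL89} excluded the slope $\infty$, and Boyer and Lines \cite{BL} found an obstruction in the Alexander polynomial. Heegaard Floer homology then led to the following restriction.

\begin{theorem}[Ni--Wu {\cite[Theorem 1.2]{NW}}]\label{niwu}
If $r,s\in\mathbb{Q}\cup\{\infty\}$ are purely cosmetic slopes for a non-trivial knot in $S^3$, then $s=-r$.
\end{theorem}

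Hanselman \cite{Han} narrowed the slopes to $\pm2$ and $\pm1/n$. With filtered instanton homology, Daemi, Lidman and Miller Eismeier \cite{DLM} reduced the problem to the slopes $\pm2$ on genus two knots with trivial Alexander polynomial. Building on that reduction, a recent preprint \cite{OAI} announces a gauge-theoretic proof of the whole conjecture.

Our subject is the case of cable knots. For coprime integers $p,q$ with $|q|\ge2$, the \emph{cable} $C_{p,q}(K)$ is the curve on the boundary of a tubular neighborhood of $K$ that represents $p$ meridians plus $q$ preferred longitudes. The companion $K$ may be trivial. We reprove the following theorem.

\begin{theorem}[Tao \cite{Tao}]\label{main}
Let $J=C_{p,q}(K)$, with $|q|\ge2$, be a non-trivial knot. If $S^3_r(J)\cong S^3_s(J)$, then $r=s$.
\end{theorem}

Non-triviality, which is implicit in \cite{Tao}, excludes only the $(\pm1,q)$-cables of the unknot. These are unknotted, and the conclusion is false for them.

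Like Tao, we start from Theorem \ref{niwu}. Tao goes on to determine the JSJ-decompositions of the surgered manifolds, separately for torus, hyperbolic and satellite companions. This takes the list of JSJ-pieces of knot exteriors \cite{Bud}, two theorems of Gordon and Luecke on toroidal fillings \cite{GL95,GL99}, a theorem on boundary-reducing fillings, Scharlemann's theorem on reducible surgeries \cite{Sch}, and a separate argument when $K$ is trivial. Ito \cite{Ito} notes that his treatment of chirally cosmetic surgeries on cables can be adapted to give another proof. It too uses \cite{Sch} and identifies JSJ-pieces case by case. One can also deduce Theorem \ref{main} quickly from \cite{DLM}, but that route rests on both \cite{Han} and the instanton theory, in addition to Theorem \ref{niwu}.

The proof below replaces all of this by one inequality. Apart from Theorem \ref{niwu}, it uses only standard facts about torus decompositions, Seifert fibered spaces and simplicial volume. We work with the pair
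\[
c(M)=\big(\norm{M},\,a(M)\big),
\]
ordered lexicographically, where $\norm{M}$ is the simplicial volume and $-a(M)$ is the total Euler characteristic of the base orbifolds of the Seifert fibered pieces. It is additive along incompressible tori, so we never have to decide whether a given torus is a JSJ-torus. Dehn filling does not increase it, so we never have to know what a surgery on $K$ looks like. The outline is as follows. The exterior of $J$ is Seifert fibered near its boundary, with fiber slope $pq$. Filling at distance $d$ from the fiber lowers $a$ by exactly $1/d$, unless the fibered piece degenerates, and then the loss in $c$ is at least that of the whole piece. The slopes $r$ and $-r$ lie at different distances from $pq$, and the farther one loses strictly less.

The two entries of $c$ were paired by Derbez \cite{Der} in his study of maps of non-zero degree. The use of simplicial volume for surgeries on cables comes from Ito \cite[Lemma 3]{Ito}, and Ren \cite[Claim 4]{Ren} compares Euler characteristics of bases in a related argument for satellite knots. What we add is the monotonicity of $c$ under filling (Proposition \ref{monotone}) and the observation that it settles all cables at once.

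\section{A complexity from the JSJ-decomposition}

\begin{notation*}
All $3$-manifolds are compact, connected and orientable, and their boundaries are (possibly empty) unions of tori. The exterior of a knot $K$ is $E(K)$. The Dehn filling of $M$ along a slope $r$ on one boundary torus is $M(r)$. The \emph{distance} between the slopes $m/n$ and $m'/n'$ is $|mn'-m'n|$. \emph{Hyperbolic} means that the interior has a complete hyperbolic metric of finite volume.

If $P$ is Seifert fibered over a surface $F$, with singular fibers of multiplicities $\alpha_1,\dots,\alpha_l$, we put
\[
a(P)=-\chi(F)+\sum_{i=1}^{l}\Big(1-\frac1{\alpha_i}\Big).
\]
This is minus the Euler characteristic of the base orbifold. If $P$ is hyperbolic, we put $a(P)=0$.
\end{notation*}

\begin{definition}
A \emph{block} is a hyperbolic manifold, or a Seifert fibered space $P$ with $a(P)\ge0$. A manifold is \emph{admissible} if finitely many disjoint tori, possibly none, cut it into blocks.
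\end{definition}

Blocks are irreducible and aspherical and have incompressible boundary. Hence an admissible manifold has the same properties, and the tori that cut it into blocks are incompressible. A Seifert fibered space with $a<0$ is either a solid torus or a closed manifold that is not aspherical. See \cite{Hat,Sco} for these facts.

We recall the theorem of Jaco--Shalen and Johannson in the form of \cite[Theorem 1.9]{Hat}.

\begin{theorem}\label{jsj}
An irreducible $3$-manifold can be cut along finitely many disjoint incompressible tori into pieces that are atoroidal or Seifert fibered. A family of this kind from which no torus can be omitted is unique up to isotopy.
\end{theorem}

Its pieces are the \emph{JSJ-pieces}. In the exterior of a non-trivial knot they have non-empty incompressible boundary, so by Thurston's hyperbolization theorem \cite{Thu82} they are blocks. Thus such an exterior is admissible.

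\begin{lemma}\label{invariance}
Let $M$ be admissible. The sum $a(M)$ of the numbers $a(P)$ over the blocks $P$ of a decomposition of $M$ depends only on the homeomorphism type of $M$.
\end{lemma}

\begin{proof}
A Seifert fibration with $a>0$ is the only one on its total space up to isomorphism \cite[Theorem 2.3]{Hat}, so $a$ is well defined on each block. By Theorem \ref{jsj}, omitting tori from any decomposition into blocks produces the JSJ-decomposition. So it suffices to show that the sum over the blocks inside a JSJ-piece $X$ depends only on $X$.

If $X$ is not Seifert fibered, it is atoroidal, and the tori inside it are boundary-parallel. The blocks are then products $T^2\times I$ and one copy of $X$, so the sum is $0$.

If $X$ is Seifert fibered, the tori inside it can be isotoped to be all vertical or all horizontal \cite[Proposition 1.11]{Hat}. Vertical tori cut the base of $X$ along circles into the bases of the blocks, so the sum is $a(X)$. If there are horizontal tori, they cover the base orbifold, and the blocks are $I$-bundles over tori or Klein bottles. In that case the sum and $a(X)$ are both $0$.
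\end{proof}

Let $\norm{M}$ be the simplicial volume of $(M,\partial M)$. It is a non-negative topological invariant, and a map $(Q,\partial Q)\to(M,\partial M)$ of degree $e$ forces $\norm{Q}\ge|e|\,\norm{M}$. We need the following properties.

\begin{theorem}[Gromov, Soma, Thurston]\label{volume}\leavevmode
\begin{enumerate}
\item If disjoint tori cut $M$ into pieces $X_i$, then $\norm{M}\le\sum_i\norm{X_i}$. Equality holds if the tori are incompressible.
\item A Seifert fibered space has $\norm{P}=0$. A hyperbolic manifold has $\norm{P}=\vol(P)/v_3$, where $v_3$ is the volume of the regular ideal tetrahedron.
\item If $P$ is hyperbolic, then $\norm{P(r)}<\norm{P}$ for every slope $r$.
\end{enumerate}
\end{theorem}

See \cite{Gro}, \cite{Som} and \cite[Section 6.5]{Thu}; a detailed proof of (1) is in \cite[Theorem 3]{BBF}. Since (3) is often stated only for hyperbolic $P(r)$, we recall why it holds in general. Let $\mathcal O$ be the orbifold obtained from $P(r)$ by giving the core of the filling a cone angle $2\pi/k$. For large $k$, hyperbolic Dehn filling shows that $\mathcal O$ is hyperbolic with $\vol(\mathcal O)<\vol(P)$ \cite{Thu,DM}. By Selberg's lemma, $\mathcal O$ has a manifold cover $Q$ of some finite degree $e$. The projection $Q\to P(r)$ has degree $e$, so $e\norm{P(r)}\le\norm{Q}=e\vol(\mathcal O)/v_3<e\norm{P}$.

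\begin{definition}
The \emph{complexity} of an admissible manifold $M$ is
\[
c(M)=\big(\norm{M},\,a(M)\big)\in\mathbb{R}^2 .
\]
We order $\mathbb{R}^2$ lexicographically, comparing first coordinates first.
\end{definition}

By Lemma \ref{invariance} and Theorem \ref{volume}(1), $c$ is a homeomorphism invariant, it satisfies $c\ge(0,0)$, and it is additive when admissible manifolds are glued along boundary tori.

\section{The complexity and Dehn fillings}

The fillings of a Seifert fibered space are described by a classical result.

\begin{theorem}[Heil \cite{Hei}]\label{heil}
Let $P$ be Seifert fibered, and let $r$ be a slope on a boundary torus, at distance $d$ from the regular fiber. If $d\ge1$, the fibration extends over $P(r)$, and the core of the filling is a fiber of multiplicity $d$. If $d=0$, then $P(r)$ is a connected sum of solid tori, lens spaces and copies of $S^1\times S^2$.
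\end{theorem}

Here $S^3$ counts as a lens space. When $d\ge1$, the base gains a disk with one cone point of order $d$, so
\begin{equation}\label{loss}
a(P(r))=a(P)-1/d .
\end{equation}

For the rest of this section, $M\subset S^3$ is an admissible manifold bounded by one torus, with a fixed decomposition into blocks, and $P$ is the block containing $\partial M$. Let $M_1,\dots,M_k$, $k\ge0$, be the components of the closure of $M\setminus P$. Every torus in $S^3$ separates, so each $M_i$ is again an admissible submanifold of $S^3$ bounded by one torus, and it has fewer blocks than $M$. For a slope $r$ on $\partial M$ we have
\begin{equation}\label{split}
M(r)=P(r)\cup M_1\cup\dots\cup M_k,\qquad c(M)=c(P)+\sum_i c(M_i).
\end{equation}

\begin{lemma}\label{seifert}
Suppose $P$ is Seifert fibered, and let $d$ be the distance from $r$ to its regular fiber.
\begin{enumerate}
\item If $d\cdot a(P)\ge1$, then $M(r)$ is admissible and $c(M(r))=c(M)-(0,1/d)$.
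\item If $d\cdot a(P)<1$ and $M(r)$ is admissible, then $k\ge1$ and $M(r)$ is homeomorphic to a Dehn filling of some $M_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{loss}, $P(r)$ is a Seifert fibered block with $c(P(r))=c(P)-(0,1/d)$. Now use \eqref{split} and additivity.

(2) Either $d=0$, or $P(r)$ is Seifert fibered with $a(P(r))<0$. In both cases $P(r)$ is a connected sum, perhaps with a single summand, of solid tori and closed non-aspherical manifolds. The boundaries of the solid tori are the tori $\partial M_i$. So by \eqref{split}, $M(r)$ is a connected sum of Dehn fillings of the $M_i$ and closed non-aspherical manifolds. Being irreducible, $M(r)$ is homeomorphic to one of these summands. Being aspherical, it is a filling of some $M_i$.
\end{proof}

\begin{prop}\label{monotone}
If $M(r)$ is admissible, then $c(M(r))\le c(M)$.
\end{prop}

\begin{proof}
We induct on the number of blocks. If $P$ is hyperbolic, then \eqref{split} and Theorem \ref{volume} give
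\[
\norm{M(r)}\le\norm{P(r)}+\sum_i\norm{M_i}<\norm{P}+\sum_i\norm{M_i}=\norm{M},
\]
so $c(M(r))<c(M)$. If $P$ is Seifert fibered, we apply Lemma \ref{seifert}. In case (1) the inequality is immediate. In case (2), which cannot occur when $M$ is a single block, $M(r)$ is a filling of some $M_i$, and induction gives $c(M(r))\le c(M_i)\le c(M)$.
\end{proof}

\section{Proof of the main theorem}

We first show that opposite slopes give different manifolds, even when orientations are ignored.

\begin{theorem}\label{opposite}
Let $J=C_{p,q}(K)$, with $|q|\ge2$, be a non-trivial knot, and let $r$ be a non-zero rational number. Then $S^3_r(J)$ and $S^3_{-r}(J)$ are not homeomorphic.
\end{theorem}

\begin{proof}
Changing the signs of both $p$ and $q$, and passing to the mirror image if necessary, we may assume that $q\ge2$ and $p\ge1$. By symmetry we may also assume that $r=m/n$ with $m,n\ge1$ coprime.

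The exterior $M=E(J)$ has a decomposition into blocks in which the block $P$ containing $\partial M$ is Seifert fibered, with fiber slope $pq$ (see \cite[Section 7]{Gor83} and \cite{Mos}):
\begin{itemize}
\item If $K$ is non-trivial, then $M=P\cup E(K)$, where the cable space $P$ fibers over an annulus with one singular fiber, of multiplicity $q$. Here $a(P)=1-1/q$.
\item If $K$ is trivial, then $p\ge2$, and $M=P$ fibers over a disk with two singular fibers, of multiplicities $p$ and $q$. Here $a(P)=(pq-p-q)/pq$, and the numerator $(p-1)(q-1)-1$ is positive because $p\ne q$.
\end{itemize}
In both cases $a(P)\ge1/pq$. The distances from $r$ and $-r$ to the fiber are
\[
d=|npq-m| \qquad\text{and}\qquad D=npq+m .
\]
Thus $D>d$ and $a(P)\ge1/pq>1/D$. By Lemma \ref{seifert}(1), $M(-r)$ is admissible and
\[
c(M(-r))=c(M)-(0,1/D).
\]

Suppose $M(r)$ is homeomorphic to $M(-r)$. Then it is admissible and has the same complexity. If $d\cdot a(P)\ge1$, Lemma \ref{seifert}(1) gives
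\[
c(M(r))=c(M)-(0,1/d)<c(M(-r)).
\]
If $d\cdot a(P)<1$, Lemma \ref{seifert}(2) shows that $K$ is non-trivial and that $M(r)$ is a Dehn filling of $E(K)$. Proposition \ref{monotone} then gives
\[
c(M(r))\le c(E(K))=c(M)-(0,a(P))<c(M(-r)).
\]
Either way we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $S^3_r(J)\cong S^3_s(J)$ with $r\ne s$. Theorem \ref{niwu} gives $s=-r$, so $r$ is neither $0$ nor $\infty$. This contradicts Theorem \ref{opposite}.
\end{proof}

\begin{remark}
Floer homology enters only through Theorem \ref{niwu}, and one should expect any proof to need some result about arbitrary knots at this point. Indeed, by \cite[Corollary 7.3]{Gor83}, the surgeries on $C_{1,2}(K)$ with slopes $5/2$ and $5/3$ are $S^3_{5/8}(K)$ and $S^3_{5/12}(K)$. So Theorem \ref{main} contains Conjecture \ref{conj} for the pair of slopes $5/8$, $5/12$ on every non-trivial knot $K$.
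\end{remark}

\end{document}
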